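\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{introA}{Proposition \ref{pp:acyclic}}
\newtheorem*{introB}{Proposition \ref{pp:HTT}}
\newtheorem*{introC}{Lemma \ref{lm:Phi}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\LieK}{\Lie^{\text{\textexclamdown}}}
\newcommand{\LeibK}{\mathrm{Leib}^{\text{\textexclamdown}}}
\newcommand{\LieD}{\Lie^{\diamond}_3}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mk}{{|}}

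\begin{document}

\title{A short proof of homotopy transfer for weak Lie 3-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehling defined weak Lie 3-algebras through a partial resolution of the Koszul dual cooperad of the Lie operad, and proved their homotopy transfer theorem by checking the defining equations one at a time. We show that, apart from one generator, his cooperad consists of words with a mark between two letters and is decomposed by passing to subwords. Coassociativity then needs no computation, and the transfer theorem follows from one fixed-point identity, over any commutative ring and with the same formulas. We also give short proofs of the low-degree acyclicity of the twisted composite product and of the skew-symmetrization lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Lie bracket does not pass from a chain complex to a homotopy equivalent one, but a suitably weakened structure does. In an $L_\infty$-algebra only the Jacobi identity is weakened. Roytenberg \cite{Roy} weakened skew-symmetry as well, on 2-term complexes, and Dehling \cite{Deh} carried this to 3-term complexes over any commutative ring. His \emph{weak Lie 3-algebras} are governed by an $\Sy$-free dg cooperad $\LieD$. It comes with a surjection $\psi$ onto $\LieK_3$, the part of arity at most $5$ of the Koszul dual cooperad of $\Lie$. In this note we reprove the three results announced in the introduction of \cite{Deh}.

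All three depend on the fact that $\LieD$ is a dg cooperad. In \cite[\S2.3]{Deh} its decomposition map is found by solving linear equations generator by generator, and in \cite[\S A.1]{Deh} coassociativity is checked by expansion. We know of no other proof. In Section~\ref{S:res} we replace both steps by a rule: a word decomposes into two subwords, and a mark between two letters goes to the subword that contains both. This is the main new point. Without marks, the rule describes the dual of Loday's Zinbiel operad \cite{Lod}. The underlying complexes are the low-degree part of the Fox--Neuwirth, or De Concini--Salvetti, resolutions of the symmetric groups \cite{DS,GS}. The first result is the following.

\begin{introA}
For $n\neq1$ and $r\le3$, we have $H_r\big((\LieD\circ_{\kappa\circ\psi}\Lie)(n)\big)=0$.
\end{introA}

In arity one a twisted composite product is the ground ring, an exception left implicit in \cite{Deh}. The proof there uses a spectral sequence and the Koszul property of $\Lie$ over a ring, for which see \cite{Fre}. We use a short exact sequence, and we prove the Koszul property along the way by Lazard elimination \cite{Reu}.

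The second result, proved in Section~\ref{S:HTT}, is the homotopy transfer theorem.

\begin{introB}
Every deformation retract $L'$ of a weak Lie 3-algebra $L$ carries a weak Lie 3-algebra structure for which the inclusion $L'\to L$ extends to a weak morphism.
\end{introB}

Dehling starts from the transfer theorem for homotopy Leibniz algebras and verifies fifteen further equations \cite[\S3.4, \S A.2]{Deh}. We obtain all the equations, including the Leibniz ones, from a single identity. The method is not ours. Induction on the arity goes back to Kadeishvili \cite{Kad}, and the fixed-point equation is that of Fukaya \cite{Fuk} and Getzler \cite{Get} for $L_\infty$-algebras. For operadic versions see \cite[\S10.3]{LV} and \cite{Ber}. The closest general result is Petersen's \cite{Pet}, which holds over any ring. It requires a cooperad as input and gives no formulas. The proof below is self-contained and returns Dehling's formulas.

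The third result, proved in Section~\ref{S:SS}, underlies skew-symmetrization.

\begin{introC}
If $2$ and $3$ are units, then $\Omega\psi$ has a right inverse $\Phi$ on the dg suboperad of $\Omega\LieK_3$ generated in arities at most $4$. It extends to all of $\Omega\LieK_3$ if and only if $5$ is also a unit.
\end{introC}

The first sentence is what is proved in \cite[\S4.1]{Deh}, where the generator of arity $5$ is not treated. We use the standard lifting argument for quasi-free operads (compare \cite{Hin}), and then verify Dehling's explicit $\Phi$ by a calculation in one variable.

Related later work concerns different objects. Brantner, Campos and Nuiten \cite{BCN} construct an $\Sy$-free cooperad in all degrees on the larger surjection complexes. Borsten, Kim and Saemann \cite{BKS} prove transfer and skew-symmetrization theorems for a class of algebras that does not contain all weak Lie 3-algebras. We use no result from either paper.

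\section{Preliminaries}\label{S:prelim}

We fix conventions in Section~\ref{S:conv}, describe cooperads by trees in Section~\ref{S:coop}, and record three convolution identities in Section~\ref{S:hty}. Our terminology and signs are those of \cite[\S1]{Deh}; see also \cite{LV}.

\subsection{Conventions and notation}\label{S:conv}
The ground ring $\Bbbk$ is commutative and unital. Differentials have degree $-1$, and the Koszul sign rule is in force. We index $\Sy$-modules by finite sets. For $\emptyset\ne J\subseteq I$, the set $I/J$ is obtained by collapsing $J$ to one point, again called $J$. The only result we quote is that $\Lie(n)$ is a free $\Bbbk$-module of rank $(n-1)!$ \cite{Reu}. It is needed only in Proposition~\ref{pp:acyclic}.

\subsection{Cooperads}\label{S:coop}
All our dg cooperads satisfy $\C(0)=0$ and $\C(1)=\Bbbk$. Such a cooperad is given by chain maps
\[
\Delta_J\colon\C(I)\to\C(I/J)\otimes\C(J),
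\]
natural in bijections and equal to the canonical isomorphisms when $|J|=1$ or $J=I$. If $T$ is a rooted tree with leaves $I$, then cutting its inner edges one after another gives a map $\Delta_T$ from $\C(I)$ to a tensor product with one factor for each vertex. Coassociativity says that $\Delta_T$ does not depend on the order of the cuts. It suffices to consider trees whose vertices have at least two inputs, so the condition is empty for $|I|\le3$. A partition $\pi$ of $I$ determines a two-level tree, and the full decomposition map is $\sum_\pi\Delta_\pi$.

The module $\LieK(n)=\Bbbk\bar l_n$ is the sign representation in degree $n-1$. For $J=\{k,\dots,k+m-1\}$ and $j=n-m+1$, its decomposition is $\Delta_J\bar l_n=(-1)^{(j-k)(m-1)}\,\bar l_j\otimes_k\bar l_m$.

The cobar construction $\Omega\C$ is the free operad on the elements $s^{-1}c$ of arity at least two. Writing $\Delta_Jc=\sum c'\otimes c''$, its differential is
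\begin{equation}\label{eq:cobar}
Ds^{-1}c=-s^{-1}dc-\sum_{1<|J|<|I|}(-1)^{|c'|}\,s^{-1}c'\circ_Js^{-1}c''.
\end{equation}

\subsection{Homotopy algebras and morphisms}\label{S:hty}
Put $\End^V_W(I)=\hom(V^{\otimes I},W)$ and $\End_V=\End^V_V$. For equivariant maps from $\C$ to such modules, with matching sources and targets and with $f$ of degree zero, set
\[
a*b=\sum_J(a\circ_Jb)\,\Delta_J,\qquad
a\circledast f=\sum_\pi\big(a\circ(f,\dots,f)\big)\,\Delta_\pi .
\]
Let $a\circledast(f;g)$ be the same sum over partitions with one distinguished block, on which $g$ is used in place of $f$.

An $\Omega\C$-algebra structure on $L$ is a map $\lambda\colon\C\to\End_L$ of degree $-1$ that vanishes in arity one and satisfies $\partial\lambda+\lambda*\lambda=0$. A \emph{weak morphism} $(L',\lambda')\to(L,\lambda)$ is a map $f\colon\C\to\End^{L'}_L$ of degree zero with $\partial f-f*\lambda'+\lambda\circledast f=0$.

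\begin{lemma}\label{lm:conv}
For any $\lambda,\lambda'$ of degree $-1$ and any $f$ of degree zero,
\begin{align*}
\partial(\lambda\circledast f)&=(\partial\lambda)\circledast f-\lambda\circledast(f;\partial f),\\
(\lambda*\lambda)\circledast f&=\lambda\circledast(f;\lambda\circledast f),\\
(\lambda\circledast f)*\lambda'&=\lambda\circledast(f;f*\lambda').
\end{align*}
\end{lemma}

\begin{proof}
The first identity is the Leibniz rule. Both sides of the second are sums over a partition together with a non-empty set of its blocks. Both sides of the third are sums over a partition together with a non-empty subset of one block. Corresponding terms apply the same maps to the vertices of the same tree, with the two odd maps in the same order. They agree by coassociativity.
\end{proof}

\section{The resolution by marked words}\label{S:res}

We first construct a cooperad $E$ with trivial signs: as a dg $\Sy$-module in Section~\ref{S:mod}, and as a cooperad in Section~\ref{S:decomp}. In Section~\ref{S:compare} we identify its suspension with $\LieD$. Section~\ref{S:twisted} treats the twisted composite product and is not needed for homotopy transfer.

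\subsection{The resolution as a dg $\Sy$-module}\label{S:mod}
A \emph{word} on $I$ lists each element of $I$ once. Let $E(I)$ be the free $\Bbbk$-module on those of the following symbols that have degree at most $5-|I|$:
\begin{itemize}
\item words, in degree $0$;
\item \emph{marked words} $\cdots a\mk_rb\cdots$, with one mark between two adjacent letters, in degree $r\ge1$;
\item for $|I|=3$, the \emph{hexagons} $a\mk b\mk c$, in degree $2$.
\end{itemize}
We write $\mk$ for $\mk_1$ and read $\mk_0$ as no mark. The differential is
\begin{align}
d(\cdots a\mk_rb\cdots)&=-(\cdots a\mk_{r-1}b\cdots)-(-1)^r(\cdots b\mk_{r-1}a\cdots),\label{eq:d}\\
d(a\mk b\mk c)&=(a\mk bc+ba\mk c+b\mk ca)-(ab\mk c+a\mk cb+ca\mk b).\label{eq:dhex}
\end{align}
Thus $\cdots a\mk b\cdots$ is an edge from $\cdots ab\cdots$ to $\cdots ba\cdots$. Formula \eqref{eq:d} is the periodic resolution for the transposition of $a$ and $b$, and \eqref{eq:dhex} is the difference of two paths from $abc$ to $cba$. Hence $d^2=0$.

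\subsection{The resolution as a dg cooperad}\label{S:decomp}
Let $w$ be a word on $I$. Let $w_J$ be the subword formed by the letters in $J$. Let $w/J$ be the subword obtained by deleting all letters of $J$ except the last one, which we identify with the point $J$ of $I/J$. Define
\[
\Delta_Jw=w/J\otimes w_J .
\]
The two subwords have exactly one letter in common. \emph{If $w$ carries a mark between $a$ and $b$, put the mark in the subword that contains both $a$ and $b$. If neither does, set $\Delta_J=0$.} On hexagons, define
\begin{equation}\label{eq:hex}
\Delta_J(a\mk b\mk c)=
\begin{cases}
-J\mk c\otimes a\mk b,&J=\{a,b\},\\
a\mk J\otimes b\mk c,&J=\{b,c\},\\
-b\mk J\otimes a\mk c+b\mk_2J\otimes ca,&J=\{a,c\}.
\end{cases}
\end{equation}

\begin{lemma}\label{lm:coop}
These maps make $E$ a dg cooperad.
\end{lemma}

\begin{proof}
We begin with coassociativity, which does not involve the hexagons since they have arity three. Fix a word $w$ and a tree $T$ with leaves $I$. Label each edge by the last letter of $w$ among the leaves above it. For a vertex $v$, let $w_v$ be the subword formed by the labels of its inputs. Cutting an edge and passing to $w/J$ and $w_J$ changes no label. By induction, every sequence of cuts therefore sends $w$ to $\bigotimes_vw_v$. A mark between $a$ and $b$ ends up in the unique $w_v$ containing both letters, and the result is zero if there is none. No signs occur, since at most one factor has non-zero degree. This description does not depend on the order of the cuts.

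Next we show that $\Delta_J$ is a chain map. Interchange two adjacent letters $a,b$ of $w$. If one of $w/J$ and $w_J$ contains both, they are interchanged there and the other factor is unchanged. So $\Delta_J$ commutes with \eqref{eq:d} when the mark survives. If neither contains both, then both factors are unchanged, and $\Delta_J$ kills the right-hand side of \eqref{eq:d}: its two terms cancel for $r=1$ and vanish separately for $r>1$. Finally, applying $\Delta_J$ to the six edges in \eqref{eq:dhex} gives
\begin{align*}
&(Jc-cJ)\otimes a\mk b+J\mk c\otimes(ba-ab),&&J=\{a,b\},\\
&(Ja-aJ)\otimes b\mk c+a\mk J\otimes(bc-cb),&&J=\{b,c\},\\
&(bJ-Jb)\otimes a\mk c-b\mk J\otimes ac-J\mk b\otimes ca,&&J=\{a,c\}.
\end{align*}
These are the boundaries of the three expressions in \eqref{eq:hex}.
\end{proof}

\subsection{Dehling's generators}\label{S:compare}

\begin{definition}
Let $\LieD$ be the arity-wise tensor product of dg cooperads $E\otimes\LieK$. Let $\psi\colon\LieD\to\LieK_3$ be the morphism that sends $w\otimes\bar l_n$ to $\bar l_n$ for every word $w$, and kills marked words and hexagons.
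\end{definition}

This is the cooperad of \cite{Deh}, signs included. To see this, tensor the word $12\cdots n$ with $\bar l_n$, and call the result $l_n$. Call it $l_{n;i,\dots,i}$, with $r$ indices $i$, if the mark $\mk_r$ is placed after the letter $i$. Put $l_{3;1,2}=1\mk2\mk3\otimes\bar l_3$. These elements freely generate $\LieD$ as an $\Sy$-module. With $\sigma_i=(i\ i{+}1)$, formulas \eqref{eq:d} and \eqref{eq:dhex} read
\begin{align*}
dl_{n;i}&=-l_n-l_n^{\sigma_i},&
dl_{n;i,i}&=-l_{n;i}+l_{n;i}^{\sigma_i},\\
dl_{2;1,1,1}&=-l_{2;1,1}-l_{2;1,1}^{(12)},&
dl_{3;1,2}&=l_{3;1}^{\,1+(23)+(132)}-l_{3;2}^{\,1+(12)+(123)},
\end{align*}
which are the matrices at the end of \cite[\S2.2]{Deh}.

The $l_n$ decompose as in $\LeibK$, where blocks are ordered by their last letters. For a marked word, the term indexed by $J$ is that of $l_n$ with the mark inserted, multiplied by the Koszul sign $(-1)^{r(n-|J|)}$ if the mark goes to $w_J$. The non-trivial subsets $J$ for which the mark survives are:
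\[
\begin{array}{c|c|c|c|c}
l_{3;1},\ l_{3;1,1}&l_{3;2},\ l_{3;2,2}&l_{4;1}&l_{4;2}&l_{4;3}\\ \hline
12&\text{all}&12,\ 34,\ 123,\ 124&12,\ 13,\ 14,\ 23,\ 123,\ 234&\text{all}
\end{array}
\]
Together with \eqref{eq:hex}, this gives term for term the partial decompositions in \cite[\S2.3]{Deh}, and these determine the full ones. For example, the non-trivial terms for $l_{4;1}$ and $l_{3;1,2}$ are
\begin{align*}
l_{4;1}&\mapsto l_3\otimes_1l_{2;1}+l_{3;1}\otimes_3l_2-l_2\otimes_1l_{3;1}-(l_2\otimes_2l_{3;1})^{(123)},\\
l_{3;1,2}&\mapsto-l_{2;1}\otimes_1l_{2;1}-(l_{2;1}\otimes_2l_{2;1})^{1+(12)}+(l_{2;1,1}\otimes_2l_2)^{(132)}.
\end{align*}

\subsection{The twisted composite product}\label{S:twisted}
Let $K=\ker\psi$.

\begin{lemma}\label{lm:kernel}
As complexes of $\Bbbk$-modules, $\LieD(n)\cong\LieK_3(n)\oplus K(n)$, and $K(n)$ is chain homotopy equivalent to a complex concentrated in degree $4$.
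\end{lemma}

\begin{proof}
Choosing one word splits $\psi$. Since $K(n)$ is a bounded complex of free modules in degrees at most $4$, it suffices to show that it is exact below degree $4$. Equivalently, the augmented complex $E(n)\to\Bbbk$ must be exact in degrees at most $4-n$. Only $n=2,3,4$ need attention. For $n=2$ we have the periodic resolution. For $n=3,4$, exactness in degree $0$ holds because adjacent transpositions connect any two words. For $n=3$ in degree $1$, the boundaries of the words marked $\mk_2$ identify each edge with the negative of its reverse. The resulting graph is a hexagon, and its cycles are the multiples of \eqref{eq:dhex}.
\end{proof}

Let $\kappa\colon\LieK\to\Lie$ be the canonical twisting morphism. For $\C=\LieK$ or $\C=\LieD$, the twisted composite product with $\Lie$ is
\[
\bigoplus_\pi\ \C(\pi)\otimes\bigotimes_{B\in\pi}\Lie(B),
\]
summed over the partitions of $I$. Its differential is that of $\C$ plus a term that brackets two blocks together. For $\C=\LieK$, it is the multilinear part $Y(I)$ of the Chevalley--Eilenberg complex of the free Lie algebra on $I$.

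\begin{proposition}\label{pp:acyclic}
For $n\neq1$ and $r\le3$, we have $H_r\big((\LieD\circ_{\kappa\circ\psi}\Lie)(n)\big)=0$.
\end{proposition}

\begin{proof}
The complex is zero for $n=0$, so let $n\ge2$. The chain map $\psi\circ\id$ sends it onto the part of $Y(n)$ of degree at most $4$. Filter the kernel by the number of blocks. The graded pieces are sums of complexes $K(\pi)\otimes\bigotimes_B\Lie(B)$, which are exact in degrees at most $3$ by Lemma~\ref{lm:kernel}. It therefore suffices to show that $Y(I)$ is exact for $|I|\ge2$.

For $|I|=2$, the differential is the isomorphism $x\wedge y\mapsto\pm[x,y]$. For $|I|\ge3$, write $I=I'\sqcup\{x\}$. If $\emptyset\neq B\subseteq I'$, then substituting $[x,y]$ for $y$ defines a map
\[
\bigoplus_{y\in B}\Lie(B)\to\Lie(B\sqcup\{x\}).
\]
It is onto because $[x,-]$ is a derivation. It is then bijective, as both sides are free of rank $|B|!$. These substitutions commute with the differential. They identify $\bigoplus_{y\in I'}Y(I')$ with the subcomplex of $Y(I)$ in which $\{x\}$ is not a block. The quotient by this subcomplex is a shift of $Y(I')$. Both are exact by induction, hence so is $Y(I)$.
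\end{proof}

\section{Homotopy transfer for weak Lie 3-algebras}\label{S:HTT}

A \emph{weak Lie 3-algebra} is an $\Omega\LieD$-algebra $(L,d,\lambda)$ concentrated in degrees $0,1,2$, and weak morphisms are those of Section~\ref{S:hty}. We write $\lambda_*=\lambda(l_*)$ and $f_*=f(l_*)$. The lists of equations in \cite[\S\S3.1--3.3]{Deh} are the two equations of Section~\ref{S:hty} evaluated on the generators $l_*$.

A \emph{deformation retract} consists of chain maps $i\colon L'\to L$ and $p\colon L\to L'$ and a map $h\colon L\to L$ of degree one, such that $pi=\id$ and $\id-ip=dh+hd$. In particular, $L'$ is again a 3-term complex.

\begin{proposition}\label{pp:HTT}
Let $(L',d')$ be a deformation retract of a weak Lie 3-algebra $(L,d,\lambda)$. Regard $i$ as a map $\LieD\to\End^{L'}_L$ concentrated in arity one. The equations
\begin{equation}\label{eq:fix}
f=i-h(\lambda\circledast f),\qquad\lambda'=p(\lambda\circledast f)
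\end{equation}
define a weak Lie 3-algebra structure $\lambda'$ on $L'$ and a weak morphism $f\colon L'\to L$ with $f_1=i$.
\end{proposition}

\begin{proof}
Put $\theta=\lambda\circledast f$. Since $\lambda$ vanishes in arity one, only partitions with at least two blocks contribute to $\theta$. So $\theta$ vanishes in arity one, and in arity $n$ it involves $f$ only in lower arities. Thus \eqref{eq:fix} defines $f$ recursively, with $f_1=i$. Set
\[
R=\partial f-f*\lambda'+\theta,\qquad S=\partial\theta+\theta*\lambda'.
\]
We must show that $R=0$ and that $\partial\lambda'+\lambda'*\lambda'=pS$ is zero. By Lemma~\ref{lm:conv} and the equation $\partial\lambda=-\lambda*\lambda$,
\[
S=-\lambda\circledast(f;\theta)-\lambda\circledast(f;\partial f)+\lambda\circledast(f;f*\lambda')=-\lambda\circledast(f;R).
\]
By \eqref{eq:fix} and the equation $\partial h=\id-ip$,
\[
R=-(\id-ip)\theta+h\,\partial\theta-ip\theta+h(\theta*\lambda')+\theta=hS.
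\]
Hence $S=-\lambda\circledast(f;hS)$. In each arity, the right-hand side involves $S$ only in lower arities. By induction $S=0$, and so $R=0$ and $pS=0$.
\end{proof}

Evaluating \eqref{eq:fix} on generators gives the formulas of \cite[\S3.4]{Deh}. For every generator $l_*$ of arity two, $\lambda'_*=p\lambda_*(i,i)$ and $f_*=-h\lambda_*(i,i)$. The remaining components that go beyond the Leibniz structure are
\begin{align*}
\lambda'_{3;1}&=p\big(\lambda_{3;1}-\lambda_2\circ_1h\lambda_{2;1}\big)(i,i,i),\\
\lambda'_{3;2}&=p\big(\lambda_{3;2}+\lambda_{2;1}\circ_1h\lambda_2+\lambda_2\circ_2h\lambda_{2;1}+(\lambda_{2;1}\circ_2h\lambda_2)^{(12)}\big)(i,i,i).
\end{align*}

\section{Skew-symmetrization}\label{S:SS}

In this section $2$ and $3$ are units of $\Bbbk$. We construct $\Phi$ in Section~\ref{S:Phi} and verify Dehling's particular choice in Section~\ref{S:formula}. We now write $\lambda_*=s^{-1}l_*$ and $\bar\lambda_n=s^{-1}\bar l_n$ for the generators of the cobar constructions. When $n!$ is a unit, put $\Alt\mu=\frac1{n!}\sum_{\sigma\in\Sy_n}\sgn(\sigma)\mu^\sigma$.

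\subsection{A right inverse}\label{S:Phi}
Let $P\subset\Omega\LieK_3$ be the dg suboperad generated by $\bar\lambda_2,\bar\lambda_3,\bar\lambda_4$. Note that $D\bar\lambda_5\in P$.

\begin{lemma}\label{lm:Phi}
There is a morphism of dg operads $\Phi\colon P\to\Omega\LieD$ with $\Omega\psi\circ\Phi=\id$. For every such $\Phi$, the element $\Phi(D\bar\lambda_5)$ is a boundary, and $\Phi$ extends to a right inverse on $\Omega\LieK_3$ if and only if $5$ is a unit.
\end{lemma}

\begin{proof}
Filter $\ker\Omega\psi$ by the number of vertices. By Lemma~\ref{lm:kernel}, the graded pieces are sums of tensor products of non-negatively graded complexes, each with at least one factor $s^{-1}K(m)$. Such a product is homotopy equivalent to a complex in degrees at least $3$. So $\ker\Omega\psi$ is exact in degrees at most $2$.

Let $2\le n\le5$, and suppose that $\Phi$ has been constructed on the generators of arity less than $n$. Then $z=\Phi(D\bar\lambda_n)$ is an alternating cycle, and $z-D\lambda_n$ is a cycle of degree $n-3\le2$ in $\ker\Omega\psi$. Hence $z=D(\lambda_n+y)$ for some $y\in\ker\Omega\psi$. If $n!$ is a unit, set $\Phi(\bar\lambda_n)=\Alt(\lambda_n+y)$. This element is alternating, has boundary $z$, and maps to $\bar\lambda_n$.

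Conversely, suppose that $\Phi$ extends to $\bar\lambda_5$. The one-vertex part of $\Phi(\bar\lambda_5)$ is alternating, so it equals $c\sum_\sigma\sgn(\sigma)\lambda_5^\sigma$ for some $c\in\Bbbk$. Applying $\Omega\psi$ gives $120c=1$.
\end{proof}

\begin{corollary}
Precomposition with $\Phi$ turns every weak Lie 3-algebra $L$ into a 3-term $L_\infty$-algebra, whether or not $5$ is a unit.
\end{corollary}

\begin{proof}
The relations of arity at most $4$ hold in $P$. The relation of arity $5$ says that $\Phi(D\bar\lambda_5)$ acts as zero. This element is the boundary of an element of degree $3$, and $\End_L$ vanishes above degree $2$. The relations of higher arity have degree at least $3$.
\end{proof}

\subsection{The explicit formula}\label{S:formula}
The following formulas are those of \cite[\S4.1]{Deh}.

\begin{proposition}
In Lemma~\ref{lm:Phi} one may take $\Phi(\bar\lambda_2)=\Alt\lambda_2$ and
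\begin{align*}
\Phi(\bar\lambda_3)&=\Alt\big(\lambda_3-\tfrac14(\lambda_{2;1}\circ_1\lambda_2+\lambda_{2;1}\circ_2\lambda_2)\big),\\
\Phi(\bar\lambda_4)&=\Alt\big(\lambda_4+\tfrac12(\lambda_{2;1}\circ_1\lambda_3-\lambda_{2;1}\circ_2\lambda_3
-\lambda_{3;1}\circ_1\lambda_2-\lambda_{3;1}\circ_2\lambda_2
+\lambda_{3;2}\circ_2\lambda_2+\lambda_{3;2}\circ_3\lambda_2)\big).
\end{align*}
\end{proposition}

\begin{proof}
The map $\Omega\psi$ kills the correction terms, so only compatibility with $D$ needs proof. We first remove the suspension. Identify $\Omega\LieD(n)$ with $\Omega E(n)\otimes\LieK(n)$, where
\[
(\mu\otimes\bar l_j)\circ_k(\nu\otimes\bar l_m)=(-1)^{(j-1)|\nu|+(j-k)(m-1)}(\mu\circ_k\nu)\otimes\bar l_{j+m-1}.
\]
Then $\Phi(\bar\lambda_n)$ becomes a symmetric operation $\phi_n\in\Omega E(n)$. Write the generator $s^{-1}e$ as a bracket $[e]$. On even inputs, \eqref{eq:cobar} gives $D[w]=-\sum_J[w/J]\circ_J[w_J]$ for words, and
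\begin{align*}
D[a\mk b]&=[a,b]-[b,a],\\
D[a\mk b,c]&=[a,b,c]-[b,a,c]-[[a\mk b],c],\\
D[a,b\mk c]&=[a,b,c]-[a,c,b]+[[a,b]\mk c]+[b\mk[a,c]]-[a,[b\mk c]].
\end{align*}

Since $n!$ is a unit for $n\le4$, a symmetric operation is determined by its value at $(x,\dots,x)$ in the free $\Omega E$-algebra on one cycle $x$ of degree zero. We denote this value by $\phi_n$ too. Clearly $D\phi_2=0$, and it remains to show that
\begin{equation}\label{eq:goal}
D\phi_3=-3\phi_2(\phi_2,x),\qquad D\phi_4=-4\phi_2(\phi_3,x)-6\phi_3(\phi_2,x,x).
\end{equation}
Put $q=[x,x]$, $t=[x,x,x]$, $u=[q,x]$, $v=[x,q]$, and $\langle y\rangle=[x\mk y]-[y\mk x]$. Then
\[
\phi_2=q,\qquad\phi_3=t+\tfrac14\langle q\rangle,\qquad\phi_4=[x,x,x,x]+\tfrac12\big(\langle t\rangle+\alpha+\beta\big),
\]
where $\alpha=[x\mk q,x]-[q\mk x,x]$ and $\beta=[x,x\mk q]-[x,q\mk x]$. From $Dt=-u-2v$ and $D\langle q\rangle=2(v-u)$ we get $D\phi_3=-\frac32(u+v)$, which is the first equation of \eqref{eq:goal}.

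For the second, the only Koszul sign is that the operation $[a\mk[b,c]]$ takes the value $-[q\mk q]$ at $(q,x,x)$. We find
\begin{align*}
D[x,x,x,x]&=-[t,x]-3[x,t]-[q,x,x]-2[x,q,x]-3[x,x,q],\\
D\langle t\rangle&=2[x,t]-2[t,x]-\langle u+2v\rangle,\\
D\alpha&=2[x,q,x]-2[q,x,x]-[\langle q\rangle,x],\\
D\beta&=2[x,x,q]-2[x,q,x]-[x,\langle q\rangle]+\langle v\rangle+2[q\mk q].
\end{align*}
Adding these gives
\[
-D\phi_4=2\big([\phi_3,x]+[x,\phi_3]\big)+\Big(2[q,x,x]+2[x,q,x]+2[x,x,q]+\tfrac12\langle u+v\rangle-[q\mk q]\Big).
\]
The two summands are $4\phi_2(\phi_3,x)$ and $6\phi_3(q,x,x)$.
\end{proof}

\end{document}
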